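\documentclass[oneside,12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\shF}{\mathscr{F}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Kernel}{\operatorname{Ker}}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\I}{\text{\rm I}}
\newcommand{\II}{\text{\rm II}}
\newcommand{\III}{\text{\rm III}}
\newcommand{\IV}{\text{\rm IV}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\quadand}{\quad\text{and}\quad}
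\newcommand{\wedgeV}{{\textstyle\bigwedge^2}V}

\begin{document}

\title[K3-like coverings and Frobenius pullbacks]
{K3-like coverings, Frobenius pullbacks and elliptic double points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J28, 14J27, 14J17, 14G17}

\begin{abstract}
We show that every rational elliptic surface in characteristic two is the jacobian
of a simply-connected Enriques surface whose K3-like covering is birational to the
Frobenius pullback. This removes the six possible exceptions and the reducedness
hypothesis from a theorem of Schr\"oer. His accompanying statement on vector fields
extends to all rational elliptic surfaces outside an explicit list, and is false for
those on the list. We also classify the normal K3-like coverings with a
non-rational singularity: They correspond to the five-dimensional $\FF_2$-subspaces
of the ground field, up to scaling. Their Enriques quotients are determined up to isomorphism.
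\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic two. By the work of
Bombieri and Mumford \cite{BM}, a classical or supersingular Enriques surface $Y$
is simply-connected, but carries a canonical torsor $\epsilon:X\ra Y$ under
$\mu_2$ or $\alpha_2$. Its total space, the \emph{K3-like covering},
is a singular surface with trivial dualizing sheaf.

Following Ekedahl, Hyland and Shepherd-Barron \cite{EHS}, Schr\"oer \cite{Sch}
studied the normal K3-like coverings. He constructed them as flops of the Frobenius
pullback $X'=J^{(2/\PP^1)}$ of a rational elliptic surface $J\ra\PP^1$, and obtained
two existence results. First, $X$ may contain an elliptic double point, which then
is its only singularity. Second, suppose that $J$ has reduced fibers, and that its
configuration of singular fibers is none of
\begin{equation}
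\label{six}
\III,\quad \II+\I_5,\quad \III+\I_6,\quad \IV+\IV+\IV,\quad \IV+\II,\quad \IV+\III.
\end{equation}
Then $J$ is the jacobian of a simply-connected Enriques surface whose K3-like covering
$X$ is birational to $X'$, in such a way that the map
\begin{equation}
\label{projection}
H^0(X,\Theta_{X/k})\lra H^0(\PP^1,\Theta_{\PP^1/k})
\end{equation}
coming from the induced fibration on $X$ is injective.

Subsequently Matsumoto \cite{Mat} determined which configurations of singularities
occur on normal K3-like coverings, and identified the elliptic double point as
$z^2+x^3+y^7=0$. Individual surfaces with fibers as in \eqref{six} appear among his
examples and those of Kondo \cite{Kon}. Martin, Mezzedimi and Veniani \cite{MMV}
found a unique Enriques surface with an automorphism whose dynamical degree is
Lehmer's number. Its covering has an elliptic double point, and they observed that
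such Enriques surfaces depend on at least four parameters.

The purpose of this paper is to complete both existence results of \cite{Sch}.
Let us call a rational elliptic surface \emph{exceptional} if its singular fibers are
$\IV+\IV+\IV$, or if it admits one of the Weierstra\ss{} equations
\begin{align}
y^2+sy &= x^3+\alpha s^2x+s^2h_3(s) && (\text{fibers }\IV+\II),\label{ex1}\\
y^2+sy &= x^3+s^2h_1(s)x            && (\text{fibers }\IV+\III),\label{ex2}\\
y^2+y  &= x^3+h_3(s)x               && (\text{fiber }\III).\label{ex3}
\end{align}
Here $s$ is a coordinate on the base, $\alpha$ is a scalar, and $h_i$ is a polynomial
of degree exactly $i$.

\begin{maintheorem}
{\rm (See Theorem \ref{all surfaces})}
Every rational elliptic surface $J\ra\PP^1$ is the jacobian of an elliptic fibration
on a simply-connected Enriques surface whose K3-like covering $X$ is birational to
$J^{(2/\PP^1)}$. One can achieve in addition that \eqref{projection} is injective
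if and only if $J$ is not exceptional.
\end{maintheorem}

No assumption on the fibers is made. The proof rests on an additive subgroup
$\Lambda\subset k$, defined by the polar parts of logarithmic derivatives of
local sections of $X'$. This group in fact classifies all the Enriques surfaces in question
that have smooth half-fibers (Theorem \ref{classification smooth}).
If $\Lambda=0$ one needs singular half-fibers, and we produce them from
explicit double coverings of a Hirzebruch surface.

For elliptic double points, we replace the existence statement by a classification.
A \emph{period space} is an $\FF_2$-vector subspace $V\subset k$ of dimension five.

\begin{maintheorem}
{\rm (See Theorem \ref{torelli})}
The isomorphism classes of normal K3-like coverings with a non-rational singularity
correspond bijectively to the period spaces $V\subset k$, up to multiplication
by $k^\times$.
\end{maintheorem}

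Writing $V$ as the set of roots of $z^{32}+c_4z^{16}+c_3z^8+c_2z^4+c_1z^2+z$,
we see that the isomorphism classes are the orbits of $\mu_{31}$ on $k^4$.
The Enriques quotients contribute a fifth parameter, which is governed by the
Moore determinant
$$
\theta:\wedgeV\lra k,\quad u\wedge v\longmapsto uv(u+v).
$$

\begin{maintheorem}
{\rm (See Theorem \ref{quotients})}
If $V$ is not a multiple of $\FF_{32}$, the Enriques surfaces whose K3-like covering
has period space $V$ are classified by $k/\theta(\wedgeV)$. For $V=\FF_{32}$, they are
classified by the orbits of $\FF_{32}\rtimes\FF_{32}^\times$ on $k$.
\end{maintheorem}

These are statements on isomorphism classes over $k$; we do not construct moduli schemes.
Several of our tools have a history. The logarithmic derivative is a form of the
descent maps of Kramer \cite{Kra} and Voloch \cite{Vol}. Enriques surfaces were obtained
from rational vector fields on Frobenius pullbacks by Katsura and Kondo \cite{KK},
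and from regular vector fields on singular models in \cite{Sch} and \cite{Mat}.
Periods of anticanonical rational surfaces go back to Looijenga \cite{Loo} and
Harbourne \cite{Har}, and blowing-ups of ten points on a cuspidal cubic are used
for the surface in \cite{MMV}.

\medskip
Here is an outline of the paper.
Section \ref{Generalities} collects the results that we quote.
In Section \ref{Descent} we describe the torsors that are split by Frobenius,
and in Section \ref{Smooth} we determine which of them give Enriques surfaces with
smooth half-fibers. The exceptional surfaces are found in Section \ref{Exceptional}.
Section \ref{Singular} completes the proof of the first theorem.
The other two are proved in Sections \ref{Periods} and \ref{Twistor}.

\section{Generalities on K3-like coverings}
\label{Generalities}

Throughout, $k$ is algebraically closed of characteristic two. A closed point $x$ is a
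\emph{fixed point} of a vector field $D$ if $D$ maps the local ring at $x$ into its
maximal ideal. We need the following facts, see \cite{Sch}, Propositions 5.5, 5.8, 8.2
and Theorem 14.1, and \cite{Mat}, Theorem 1.4 and Section 3.

\begin{proposition}
\label{known}
Let $Y$ be a simply-connected Enriques surface whose K3-like covering $X$ is normal,
and set $\lieg=H^0(X,\Theta_{X/k})$.
\begin{enumerate}
\item
We have $\Theta_{X/k}\simeq\O_X^{\oplus 2}$, and $D^2\in kD$ for all $D\in\lieg$.
The vector fields that fix a given singular point form a line in $\lieg$.
For each $D$ outside these \emph{canonical lines}, the quotient $X/D$ is a
simply-connected Enriques surface with K3-like covering $X$.
\item
For each elliptic fibration $Y\ra\PP^1$, the surface $X$ is the normalization of the
Frobenius pullback of $Y$.
\item
Suppose that $X$ has a non-rational singularity. Then there is no other singularity,
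and $D^2=0$ for all $D\in\lieg$. The minimal resolution is a rational surface,
and the exceptional divisor is a rational cuspidal curve $C$ of arithmetic genus one,
with $C^2=-1$.
\end{enumerate}
\end{proposition}

The next result is contained in \cite{Mat}, Proposition 3.6.

\begin{proposition}
\label{rdp quotient}
Let $Z$ be a normal proper surface with only rational double points whose minimal
resolution is a K3 surface, and $D$ be a vector field without fixed points such that
$D^2\in kD$. Then the minimal resolution $Y$ of $Z/D$ is a simply-connected
Enriques surface, with K3-like covering $Z\times_{Z/D}Y$.
\end{proposition}

Note that an integral proper Gorenstein surface with trivial dualizing sheaf that is
birational to a K3 surface must be normal, with only rational double points.
Otherwise the minimal resolution of its normalization would have a non-zero effective
anticanonical divisor.

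Finally, a relatively minimal elliptic surface and its jacobian have the same Euler
characteristic $\chi(\O)$, and their fibers have the same Kodaira types. If the jacobian
is rational and there are no multiple fibers, then there is a section.
See \cite{CD}, Chapter V and \cite{LLR}, Theorem 6.6.

\section{Descent along Frobenius}
\label{Descent}

Let $B$ and $B'$ be projective lines, with function fields $K=k(s)$ and $K'=k(t)$,
and let $B'\ra B$ be the Frobenius map $s=t^2$. We identify their closed points $v$, and
write $\O_v\subset\O'_v$ for the complete local rings and $K_v\subset K'_v$ for the
fields of fractions. For a function $f$ of $t$, we set $f'=df/dt$.

Fix a rational elliptic surface $J\ra B$, always assumed to be relatively minimal
and endowed with a zero-section $O$. Set $X'=J\times_BB'$. The generic fiber $E$ of $J$ has a
Weierstra\ss{} equation
$$
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,\qquad a_i\in k[s],\quad \deg(a_i)\leq i,
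$$
which is minimal everywhere. The invariant differential $\omega=dx/(a_1x+a_3)$ is dual
to the vector field
$$
\partial=(a_1x+a_3)\partial_x+(x^2+a_4+a_1y)\partial_y,
$$
and $\partial^2=a_1\partial$. Since $a_i'=0$, the curve $E_{K'}$ also carries the
derivation $\partial_t$ that sends $t$ to $1$ and annihilates $x,y$. For $f\in K'$
we set $D_f=\partial_t+f\partial$. Then $D_f^2=(f'+a_1f^2)\partial$, which leads us to
the additive group
$$
N=\{f\in K'\mid f'=a_1f^2\}.
$$
A point $P\in E(K')$ is a $K$-morphism $\Spec(K')\ra E$. Define its
\emph{logarithmic derivative} $\mu(P)\in K'$ by $P^*(\omega)=\mu(P)dt$.
The map $\mu$ is additive because $\omega$ is invariant. For $P=(x,y)$ we have
\begin{equation}
\label{mu}
x'=\mu(P)\,(a_1x+a_3)\quadand y'=\mu(P)\,(x^2+a_4+a_1y).
\end{equation}
By the chain rule, the translation by $P$ transforms $D_f$ into $D_{f+\mu(P)}$.
In particular $\mu(P)\in N$.

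For $f\in N$, the derivation $D_f$ is a descent datum on $E_{K'}$ with respect to
$K\subset K'$, compatible with the action of $E$. So the quotient $E_f=E_{K'}/D_f$ is an
$E$-torsor with $E_f\otimes K'=E_{K'}$. Write $Y_f\ra B$ for its relatively minimal model.

\begin{lemma}
\label{torsors}
Each $E$-torsor with a $K'$-valued point is isomorphic to some $E_f$. Moreover,
$E_f\simeq E_g$ if and only if $f+g\in\mu(E(K'))$. The same holds over each $K_v$.
\end{lemma}

\proof
The point identifies the base-change of the torsor with $E_{K'}$. The natural descent
datum on this base-change differs from $\partial_t$ by a $K'$-linear vector field,
hence equals some $D_f$. An isomorphism of torsors $E_f\ra E_g$ is the same as a
translation of $E_{K'}$ that carries $D_f$ to $D_g$.
\qed

\medskip
Passing to the Weierstra\ss{} equation at infinity, with coordinate $1/t$, replaces
$f$ by $t^4f$. We therefore regard $f$ as a rational section of $\O_{B'}(-4)$, and
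understand poles and polar parts in this sense. Let $\Pi_v$ be the group of
polar parts of the elements $\mu(P)$, where $P\in E(K'_v)$.
If $P$ specializes to a smooth point of the Weierstra\ss{} cubic, then $\mu(P)$ is regular,
because $\omega$ is regular there. Thus $\Pi_v=0$ whenever $J_v$ is smooth.

\begin{lemma}
\label{local}
The fiber of $Y_f$ over $v$ is non-multiple if and only if the polar part of $f$ at $v$
lies in $\Pi_v$. Moreover, $E_f\simeq E_g$ if and only if the polar parts of $f$ and $g$
agree modulo $\Pi_v$ for all $v$.
\end{lemma}

\proof
The fiber is non-multiple precisely when $E_f(K_v)$ is non-empty. In view of
Lemma \ref{torsors}, we have to check that this holds for each regular $f\in\O'_v$ with
$f'=a_1f^2$. In this case $D_f$ is a descent datum on the smooth locus of the
Weierstra\ss{} model over $\O'_v$. The quotient is smooth and surjective over $\O_v$,
so it has a section by Hensel's Lemma. The second assertion follows, because a torsor
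without multiple fibers is trivial.
\qed

\section{Enriques surfaces with smooth half-fibers}
\label{Smooth}

Suppose that the polar part of $f\in N$ lies in $\Pi_v$ whenever $J_v$ is singular.
Equivalently, all multiple fibers of $Y_f$ have smooth reduction. Let $H\subset B'$ be the
part of the polar divisor of $f$ that lies under the smooth fibers of $J$.

\begin{proposition}
\label{smooth half-fibers}
In this situation, $Y_f$ is an Enriques surface if and only if $\deg(H)=2$.
It is then simply-connected, and its K3-like covering $X$ has a fibration $X\ra B'$ with
generic fiber $E_{K'}$, such that the following holds:
\begin{enumerate}
\item
We have $X\otimes\O'_v\simeq X'\otimes\O'_v$ for each $v$. The isomorphism is the
identity if $J_v$ is smooth, and otherwise the translation by some $P\in E(K'_v)$
with $\mu(P)=f$.
\item
The map \eqref{projection} is injective.
\end{enumerate}
\end{proposition}

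\proof
Let $B^\circ\subset B$ be the open set over which $J$ is smooth.
Let $v\in B^\circ$ have multiplicity $n\geq 0$ in $H$, and choose the coordinate so that
$v$ is the origin. Then $t^nD_f$ is a regular vector field on $X'$ without zeros
near the fiber $X'_v$. These fields span a $2$-closed line subbundle $\shF$ of the
tangent sheaf of $X'|B^\circ$. The quotient by $\shF$ is a smooth surface with
irreducible fibers, hence equals $Y_f|B^\circ$. Outside $H$, its Frobenius pullback is
$X'$. So we may glue $X'|B^\circ$ with the part of $Y_f\times_BB'$ over the complement of $H$.
This gives an integral surface $X$ and a flat radical morphism
$\epsilon:X\ra Y_f$ of degree two. The sheaf $\shF=\Theta_{X/Y_f}$ is the
preimage of $\Theta_{B'}(-H)$.

If $J_v$ is singular, then $f=\mu(P)$ for some $P\in E(K'_v)$. The translation by $P$
induces an isomorphism $Y_f\otimes\O_v\simeq J\otimes\O_v$ of minimal models, and this
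gives (1). Since $\omega$ is translation invariant, it follows that
$\omega_{X/B'}$ is the preimage of $\O_{B'}(2)$, just like $\omega_{X'/B'}$.
Thus $\omega_X\simeq\O_X$. Similarly, a vertical vector field on $X$ has the form
$h\partial$ with $h\in K'$. Restricting to the zero-sections of the
$X'\otimes\O'_v$, we see that it defines a global section of $\O_{B'}(-2)$.
This gives (2).

Locally $\epsilon$ is given by an equation $z^2=g$, and $\partial/\partial z$ generates
both $\shF$ and $\omega_{X/Y_f}$. Hence $\epsilon^*(\omega_{Y_f})=\shF^\vee$ is the
preimage of $\O_{B'}(\deg(H)-2)$. As $\chi(\O_{Y_f})=1$, the surface $Y_f$ is an Enriques
surface precisely when $\deg(H)=2$. Then $\shF$ has a global generator $D$, and $D^2\in kD$.
So $\epsilon$ is a torsor under $\mu_2$ or $\alpha_2$. It is non-trivial because $X$
is reduced. Consequently $Y_f$ is simply-connected, with K3-like covering $X$.
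\qed

\medskip
We now define the \emph{residue group} $\Lambda\subset k$ of $J$, with respect to
the chosen coordinates.

Suppose first that $a_1=0$. Then $N=K$, and the polar parts of $f\in N$ are those of the
differential $f\,ds$ on $B$, also at infinity. We let $\Lambda$ be the group generated by
the residues of all elements of all $\Pi_v$.

If $a_1\neq 0$, we choose coordinates with $a_1=1$. Comparing pole orders and residues in
$f'=f^2$, one sees that $N$ consists of the functions
$$
f_\Sigma=\sum_{a\in\Sigma}\frac{1}{t-a},\qquad \Sigma\subset k\text{ finite}.
$$
A local solution at infinity has the form $c_1t^{-1}+c_2t^{-2}+c_2^2t^{-3}+\ldots$
with $c_1\in\FF_2$. We identify its polar part with $(c_1,c_2)\in\FF_2\times k$.
The pole has order $0$, $2$ or $3$, and order two means $c_1=0$, $c_2\neq 0$.
For $f_\Sigma$ we get $\sum_{a\in\Sigma}(1,a)$. Set
$$
\Lambda=\Big\{c\in k\;\Big|\;(0,c)\in\Pi_\infty+\sum\FF_2\cdot(1,a)\Big\},
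$$
where the sum runs over the points $t=a\in k$ with singular fiber.

\begin{theorem}
\label{classification smooth}
The torsors $E_f$ for which $Y_f$ is an Enriques surface with smooth half-fibers
correspond, up to isomorphism, bijectively to the following data:
\begin{enumerate}
\item
For $a_1=0$, the pairs $(b,c)$ where $J_b$ is smooth and $0\neq c\in\Lambda$.
\item
For $a_1=1$, the subsets $\{b_1,b_2\}\subset k$ where $J_{b_1},J_{b_2}$ are smooth and
$0\neq b_1+b_2\in\Lambda$, together with the elements $0\neq c\in\Lambda$ in case
$J_\infty$ is smooth.
\end{enumerate}
In particular, such torsors exist if and only if $\Lambda\neq 0$.
\end{theorem}

\proof
By Lemma \ref{local} and Proposition \ref{smooth half-fibers}, we have to list the
polar parts along divisors $H$ of degree two that can be completed to some $f\in N$ by
using polar parts from the $\Pi_v$. If $a_1=0$, such a polar part is a simple pole of
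$f\,ds$ at some point $b$, with some residue $c$. By the Residue Theorem on $\PP^1$,
it can be completed if and only if $c\in\Lambda$.

Now let $a_1=1$. Near a finite point with singular fiber, say the origin, the equation
can be brought into the form $y^2+xy=x^3+a_6$ with $a_6\in s\O_0$. By Hensel's Lemma there
is a point with $x=t$, and it has $\mu=1/t$. So the finite points with singular fibers
may be put into $\Sigma$ at will. The divisor $H$ is either a sum $b_1+b_2$ of two
distinct finite points, or twice the point at infinity with polar part $(0,c)$.
Computing the polar part of $f_\Sigma$ at infinity, we get the conditions
$b_1+b_2\in\Lambda$ and $c\in\Lambda$, respectively.
\qed

\medskip
For example, if $J$ is semistable then $\Lambda$ is generated by the differences of the
points with singular fibers. Non-reduced fibers are also easy to handle:

\begin{proposition}
\label{non-reduced}
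If $J$ has a non-reduced fiber, then $\Lambda\neq 0$.
\end{proposition}

\proof
Such a fiber $J_v$ lies over a zero of $a_1\in H^0(B,\O_B(1))$. In both cases above, it
suffices to find an element of $\Pi_v$ with a pole of order exactly two on $B'$.
Move $v$ to the origin. By the Tate Algorithm \cite{Tat} we may assume
$s\mid a_1,a_2$ and $s^2\mid a_3,a_4$ and $s^3\mid a_6$. Substituting $x=t^2\xi$ and
$y=t^3\eta$ gives a Weierstra\ss{} equation with integral coefficients $a_i/t^i$.
Lift a general point of its closed fiber to a point $P\in E(K'_v)$. By \eqref{mu},
$$
\mu(P)=\frac{\eta+t\eta'}{t^2\,(\xi^2+t^{-4}a_4+t^{-1}a_1\eta)},
$$
and both the numerator and the bracket are units.
\qed

\section{The exceptional rational elliptic surfaces}
\label{Exceptional}

In this section we assume that $a_1=0$ and that all fibers of $J$ are reduced.
The discriminant is $a_3^4$, so the singular fibers lie over the zeros of the cubic form $a_3$.
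Replacing $x$ by $x+a_2$ we achieve $a_2=0$. This is preserved by the substitutions
\begin{equation}
\label{substitution}
x\longmapsto x+\lambda^2,\qquad y\longmapsto y+\lambda x+\nu,
\end{equation}
where $\lambda,\nu\in k[s]$ have degree at most one and three, respectively. With these,
the singular points of any two Weierstra\ss{} fibers can be moved to $x=y=0$.

Suppose this has been done for a singular fiber over $s=0$. Let $1\leq n\leq 3$ be
the order of $a_3\in k[s]$ at this point, and write
$$
a_4=A^2,\quad a_6=G^2,\qquad A=\sum_{i\geq 1}A_it^i,\quad G=\sum_{i\geq 1}G_it^i.
$$
By the Tate Algorithm, the fiber has type $\II$ if $G_1\neq 0$, and type $\III$ if
$G_1=0\neq A_1$. Otherwise it has type $\IV$, and $n=1$.
Replacing $x,y$ by $x+A$ and $y+G$, we get the following equation for $E_{K'}$:
\begin{equation}
\label{shifted}
y^2+a_3y=x^3+Ax^2+a_3G.
\end{equation}

We start with the case $a_3=s^3$, $A_1=0$, $G_1\neq 0$, where $X'$ has an elliptic double point.
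Setting $x=t^2w$ and $y=t^3\zeta$ in \eqref{shifted} yields a rational elliptic surface
\begin{equation}
\label{flip}
J':\quad \zeta^2+t^3\zeta=w^3+t^{-2}Aw^2+G
\end{equation}
over $B'$. Its only singular fiber $C$ lies over $t=0$ and has type $\II$. The formulas
$w=z^{-2}$ and $\zeta=z^{-3}+A_2^{1/2}z^{-2}$ identify the group of smooth points of $C$ with
the additive group, with coordinate $z$. This gives a surjective specialization map
$z:E(K'_0)\ra k$.

\begin{lemma}
\label{additive polynomial}
For each $P\in E(K'_0)$ with specialization $z$, the polar part of $\mu(P)$ is
$G_1z^4s^{-2}+R(z)s^{-1}$, where
$$
R(z)=z+A_2^{1/2}z^2+G_3z^4+G_1A_3^2z^8+G_1^3z^{16}.
$$
If $z\neq 0$, we also have $w(P)\equiv z^{-2}+(G_1z^4+A_3)t$ modulo $t^2$.
\end{lemma}

\proof
By additivity we may assume $z\neq 0$. Set $\xi=w+t^{-2}A$, such that
$\zeta^2+t^3\zeta=w^2\xi+G$ and $\mu(P)=\xi'/s^2$. Indicate the Taylor coefficients in $t$
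by subscripts. The coefficients of $t$ and $t^3$ in the equation give
$$
w_0^2\xi_1=G_1\quadand \zeta_0=w_0^2\xi_3+w_1^2\xi_1+G_3.
$$
Thus $\xi_1=G_1z^4$ and $w_1=G_1z^4+A_3$. Substituting this into the second
equation yields $\xi_3=R(z)$. Finally, $\xi'\equiv\xi_1+\xi_3s$ modulo $s^2$.
\qed

\begin{lemma}
\label{local groups}
The group $\Pi_0$ contains an element with non-zero residue, except possibly in the
following cases, where its structure and the Kodaira type over $K'$ are as indicated:
$$
\begin{array}{l|c|c}
\text{\rm Fiber of $J$} & \text{\rm Type over $K'$} & \Pi_0\\
\hline
\IV & \IV^* & 0\\
\II,\; n=2,\; A_1=0 & \II^* & 0\\
\III,\; n\geq 2 & \I^*_{4n-3} & \ZZ/2\ZZ
\end{array}
$$
In the last case, $\mu(P)$ has a pole if and only if $P$ generates the
group of components $\ZZ/4\ZZ$.
\end{lemma}

\proof
Consider first type $\II$ with $n=1$ or $A_1\neq 0$. The equation
$\rho^3+t^{-1}A\rho^2+t^{-3}a_3G=0$ has a non-zero simple root modulo $t$, hence a
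solution $\rho\in k[[t]]^\times$. The point $(A+t\rho,G)$ on the original equation has
$\mu=G'/(s\rho^2)$, whose residue is non-zero.
Type $\II$ with $n=3$ and $A_1=0$ is covered by Lemma \ref{additive polynomial}.
For type $\III$ with $n=1$, the equation $y^2+a_3y=a_6$ is solvable in $k[[s]]$, because
$a_6/a_3^2$ is integral. The point $(A,y)$ has $\mu=A'/a_3$, again with non-zero residue.

This leaves the three cases in the table. We apply the Tate Algorithm to \eqref{shifted}.
In the first two cases it ends at once with types $\IV^*$ and $\II^*$. In the third, the
auxiliary cubic is $\rho^3+A_1\rho^2$ with $A_1\neq 0$, so the type is $\I^*_m$.
The wild part of the conductor is $4n-3$, over $K$ and hence over $K'$, and the discriminant
has valuation $8n$ over $K'$. Ogg's Formula gives $m=4n-3$, compare \cite{Sch}, Lemma 9.2.

In each case the equation stays minimal over $K'$. So $\Pi_0$ is a quotient of the group of
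components, which is cyclic of order $3$, $1$ or $4$. Moreover, $\Pi_0$ is annihilated by two.
In the third case, the points on the two far components lie over the double root $\rho=0$.
In the original coordinates they satisfy $x\equiv A$ modulo $t^2$, so $\mu=x'/a_3$ has a pole.
\qed

\begin{theorem}
\label{exceptional}
A rational elliptic surface with $a_1=0$ has $\Lambda=0$ if and only if it is exceptional.
\end{theorem}

\proof
Exceptional surfaces have reduced fibers. By Proposition \ref{non-reduced} and
Lemma \ref{local groups}, we may assume that all singular fibers occur in the above table.
Their numbers $n$ add up to three. For $\IV+\IV+\IV$ and $\IV+\II$, all $\Pi_v$ vanish.
In the latter case, put the two fibers at $s=0$ and $s=\infty$. The conditions then read
$a_3=s$, $s^2\mid a_4,a_6$, $\deg(a_4)\leq 2$ and $\deg(a_6)=5$, which is \eqref{ex1}.

It remains to treat the configurations $\IV+\III$ and $\III$. We put the fiber of type $\III$,
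which has $n=2$ or $n=3$, at infinity, and the one of type $\IV$ at the origin.
For \eqref{ex2} and \eqref{ex3}, the point $P=(a_4^{1/2},0)$ has as logarithmic derivative a
non-zero polynomial in $s$. Its polar part generates $\Pi_\infty$ and has residue zero.
Thus $\Lambda=0$.

Conversely, suppose $\Lambda=0$. Then the generator of $\Pi_\infty$ is the polar part of
some $f\in N$ without further poles. By Lemmas \ref{torsors} and \ref{local} we have
$f=\mu(P)$ for some $P\in E(K')$, and this point meets a far component of the fiber $\I^*_{4n-3}$.
The point $Q=2P$ has $\mu(Q)=0$, so $Q\in E(K)$. Its height $h(Q)$ on $J$ is twice the
height of $P$ on the K3 surface attached to $E_{K'}$. Shioda's formula
(\cite{Shi}, Theorem 8.6) gives
$$
h(Q)=2\Big(4+2(P\cdot O)-1-\frac{4n-3}{4}-\frac{4e}{3}\Big),
$$
where $e\in\{0,1\}$ accounts for a fiber of type $\IV^*$. So modulo four, $h(Q)$ equals
$3/2$ if $n=3$, and $5/6$ or $7/2$ if $n=2$.

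Recall that $E(K)$ is the quotient of the lattice $E_8$ by the root lattice $T$ of the fibers,
which has type $A_1$ or $A_1\oplus A_2$. The height is the norm of the projection to $T^\perp$.
Let $q\in E_8$ represent $Q$. Since we may change $P$ by elements of $E(K)$, we may change
$q$ by elements of $2E_8$. Each class in $E_8/2E_8$ contains either a vector of norm at most two,
or eight mutually orthogonal vectors of norm four \cite{CS}. So we can achieve
that $q$ has norm at most four, which gives $h(Q)=3/2$ if $n=3$. If $n=2$, we can moreover achieve
that $q$ has norm at most two or is not orthogonal to the summand of type $A_2$.
Then $h(Q)\leq 4-2/3<7/2$, hence $h(Q)=5/6$.

In both cases, the height formula on $J$ shows that $Q$ is disjoint from $O$ and passes through
the singular points of all Weierstra\ss{} fibers. The duplication formula gives
$x(Q)=\lambda^2$ with $\lambda=(x(P)^2+a_4)/a_3\in K$. Since $x(Q)$ is a polynomial of degree at
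most two, $\lambda$ is a polynomial of degree at most one. So a substitution
\eqref{substitution} moves $Q$ to $(0,0)$, and the equation becomes $y^2+a_3y=x^3+a_4x$.
Type $\III$ at infinity now means $\deg(a_4)=3$, and type $\IV$ at the origin means $s^2\mid a_4$.
After scaling, we arrive at \eqref{ex2} or \eqref{ex3}.
\qed

\section{Enriques surfaces with singular half-fibers}
\label{Singular}

If $\Lambda=0$, we need models of $X'$ that are not locally translates of it.
We obtain them as double coverings of the Hirzebruch surface that resolves $\PP(1,1,2)$.
Let $t,\xi$ be its affine coordinates, of weights one and two, and let $\eta$ have weight four.
A monic quadratic equation in $\eta$ of weighted degree eight defines a flat double
covering $Z$, lying in the anticanonical bundle. Hence $Z$ is Gorenstein with $\omega_Z\simeq\O_Z$.
Along $\xi=\infty$, we use the coordinates $1/\xi$ and $\eta/\xi^2$.

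\begin{proposition}
\label{two fibers}
Suppose that $J$ has reduced fibers, at least two of which are singular, and that $X'$ is
birational to a K3 surface. Then some $Y_f$ is a simply-connected Enriques surface whose K3-like
covering $X$ is birational to $X'$ over $B'$, and for which \eqref{projection} is
injective provided $a_1\neq 0$.
\end{proposition}

\proof
Put two singular fibers at $s=0$ and $s=\infty$, and move the singular points of the two
cubics to $x=y=0$. We no longer normalize $a_1$. Then $a_3=sb_1$, $a_4=sb_2$ and $a_6=sb_4$,
where $b_i\in k[s]$ has degree at most $i$. The substitution $x=t\xi$, $y=t\eta$ gives
$$
Z:\quad \eta^2+(a_1\xi+tb_1)\eta=t\xi^3+a_2\xi^2+tb_2\xi+b_4.
$$
Over $t\neq 0,\infty$ this is the pullback of the Weierstra\ss{} model. The derivative of the
equation with respect to $t$ is $b_1\eta+\xi^3+b_2\xi$. It does not vanish on any component of
the fiber $t=0$, where $\eta$ satisfies a monic equation of total degree two in $\xi,\eta$.
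The situation at $t=\infty$ is symmetric. So $Z$ is normal and birational to $X'$, and
therefore has only rational double points.

Consider the derivations $D_1=t\partial_t$ and $D_2=a_1\partial_t+t^{-1}\partial$ of $K'(E)$.
They keep their shape under $t\mapsto 1/t$, and send $(t,\xi,\eta)$ to
$$
(t,\;\xi,\;\eta)\quadand (a_1,\;b_1,\;\xi^2+b_2),
$$
respectively. Both are regular on $Z$, and $D_1^2=D_1$, $D_2^2=0$, $[D_1,D_2]=D_2$.
Thus $D=\lambda D_1+D_2$ satisfies $D^2=\lambda D$ for each $\lambda\in k$.

We claim that $D$ has no fixed point if $\lambda$ is general. Along $\xi=\infty$ we have
$\eta/\xi^2=0$, and $D(\eta/\xi^2)$ takes the value one. For general $\lambda$, the zeros of
$D(t)=a_1+\lambda t$ other than $0,\infty$ lie under smooth fibers, and there $D$ restricts to
$t^{-1}\partial$. A fixed point over $t=0$ requires $a_1(0)=0$, and has coordinates
$\xi=b_1/\lambda$ and $\eta=b_1^2/\lambda^3+b_2/\lambda$. The equation of $Z$ then says that
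$$
b_1^4\lambda^{-6}+(b_2^2+a_2b_1^2)\lambda^{-2}+b_4
$$
vanishes at $s=0$. If this holds for infinitely many $\lambda$, then $s\mid a_1$ and
$s^2\mid a_3,a_4,a_6$. By the Tate Algorithm $J_0$ is then non-reduced, contradiction.
The same argument applies at $t=\infty$, and the claim follows.

We have $D=(a_1+\lambda t)D_f$ with $f=1/(ta_1+\lambda t^2)\in N$.
By Proposition \ref{rdp quotient}, the surface $Y_f$ is a simply-connected Enriques surface,
and its K3-like covering has a birational morphism $X\ra Z$. In particular $X$ is normal,
and its vector fields descend to $Z$. The non-zero section $D_1\wedge D_2$ of the trivial sheaf
$\omega_Z^\vee$ has no zeros, so $H^0(Z,\Theta_{Z/k})=kD_1\oplus kD_2$.
By Proposition \ref{known}, this also equals $H^0(X,\Theta_{X/k})$. The images
$t\partial_t$ and $a_1\partial_t$ on $B'$ are linearly independent if $a_1\neq 0$.
\qed

\medskip
The next construction extends an example in \cite{Mat}, Section 5, which is the case $A=t$.

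\begin{proposition}
\label{one fiber}
If $J$ is given by \eqref{ex3}, then some $Y_f$ is a simply-connected Enriques surface whose
K3-like covering is birational to $X'$ over $B'$.
\end{proposition}

\proof
By Lemma \ref{local groups}, the surface $X'$ is birational to a K3 surface.
Moving the singular fiber to the origin, we get $y^2+s^3y=x^3+A^2x$, where $A\in k[t]$ has a
simple zero at $t=0$. The substitution $x=A+t^2\xi$, $y=t^2\eta$ gives
$$
Z:\quad \eta^2+t^4\eta=t^2\xi^3+A\xi^2.
$$
This agrees with $X'$ outside $t=0$, and the derivative $A'\xi^2$ with respect to $t$ does not
vanish identically along $t=0$. So $Z$ is normal, with only rational double points.
Take $f=t^{-4}$, whose only pole is the origin. The vector field $D=t^2D_f$ has $D^2=0$,
and is regular and without fixed points outside $t=0$. It sends $(t,\xi,\eta)$ to
$(t^2,A'+t^2,\xi^2)$. Since $A'(0)\neq 0$ and $D(\eta/\xi^2)=1$, the same holds along $t=0$.
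Now apply Proposition \ref{rdp quotient}.
\qed

\medskip
We come to the first main result.

\begin{theorem}
\label{all surfaces}
Let $J\ra B$ be any rational elliptic surface.
\begin{enumerate}
\item
There is a simply-connected Enriques surface $Y$ with an elliptic fibration whose jacobian is $J$,
such that the K3-like covering $X$ is birational to $X'$ over $B'$, and is normal if
$J$ has reduced fibers.
\item
If $J$ is not exceptional, one may choose $Y$ so that in addition \eqref{projection} is injective.
\item
If $J$ is exceptional, then \eqref{projection} is not injective for any simply-connected
Enriques surface with jacobian $J$ whose K3-like covering is birational to $X'$,
even if the birational map is not required to respect the fibrations.
\end{enumerate}
\end{theorem}

\proof
If $\Lambda\neq 0$, then (1) and (2) follow from Theorem \ref{classification smooth} and
Proposition \ref{smooth half-fibers}. Here we use that $X'$ is normal if $J$ has reduced
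fibers (\cite{Sch}, Proposition 11.2).

Suppose $\Lambda=0$. Then the fibers are reduced, by Proposition \ref{non-reduced}.
If $a_1\neq 0$, there are at least two singular fibers by Lang's classification \cite{Lan}, and
$X'$ is birational to a K3 surface by \cite{Sch}, Theorem 12.1 and Lemma 12.2.
So Proposition \ref{two fibers} gives (1) and (2). If $a_1=0$, then $J$ is exceptional by
Theorem \ref{exceptional}, and $X'$ is birational to a K3 surface by Lemma \ref{local groups}.
Now (1) follows from Propositions \ref{two fibers} and \ref{one fiber}.

It remains to prove (3). An exceptional surface has $a_1=0$; for $\IV+\IV+\IV$ this holds because
$a_1$ vanishes under each unstable fiber. So $\Lambda=0$, and the minimal resolution $S'$ of $X'$ is a
K3 surface. Let $X$ be as in the assertion. It is normal, and its minimal resolution $S$ is
abstractly isomorphic to $S'$. By Proposition \ref{known}, there is an elliptic fibration
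$S\ra B'$ with jacobian $S'\ra B'$.

We first check that it has a section. Let $F$ be the class of a fiber, and $d\geq 1$ the smallest
positive degree of a divisor on the generic fiber. Up to sign, the discriminant of $\Pic(S)$ is
$d^2$ times the discriminant of $F^\perp/\ZZ F$. By Tsen's Theorem, the latter lattice is an
extension of $E(K')$ by the root lattice of the fibers. The form induced on $E(K')$ by
orthogonal projection is the same for $S$ and $S'$. Indeed, a divisor of degree $d$ defines a
rational map $S\dashrightarrow S'$ of degree $d^2$, and the pullback acts on $E(K')$ as
multiplication by $d$. So the discriminants of $\Pic(S)$ and $\Pic(S')$ differ by the factor
$d^2$. Thus $d=1$, and we may identify the generic fiber of $X$ with $E_{K'}$.

Now suppose that \eqref{projection} is injective. A general vector field $D$ on $X$ has no fixed
points, and its image $h(t)\partial_t$ vanishes at a general point $b\in B'$. So $D$ restricts to a
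non-zero vector field on the supersingular elliptic curve $X_b$. In view of $D^2\in kD$, this forces
$D^2=0$. Hence $h'=0$, and we may assume $h=(t-b)^2$. It follows that $D=hD_f$ for some $f\in N$,
and $Y_f=X/D$ is an Enriques surface. Outside $b$ we have $X=Y_f\times_BB'$. As $X$ is normal,
$Y_f$ has no multiple fibers there. So its only half-fiber is smooth, and
Theorem \ref{classification smooth} gives $\Lambda\neq 0$, contradiction.
\qed

\section{Periods for coverings with elliptic double point}
\label{Periods}

From now on, $X$ denotes a normal K3-like covering with a non-rational singularity, and
$\epsilon:X\ra Y$ an Enriques quotient. Let $S\ra X$ be the minimal resolution, with
exceptional curve $C$. Then $K_S=-C$, so the rational surface $S$ has Picard number eleven, and
$$
\Pic(S)=\ZZ C\oplus L,\qquad L=C^\perp.
$$
The lattice $L$ is even and unimodular of signature $(1,9)$, hence isomorphic to $E_{10}$.
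Its \emph{positive cone} is the one containing the ample classes of $X$. We write
$\Orth^+(L)$ for the group of isometries preserving it. Recall that this group surjects onto the
orthogonal group of the quadratic space $L/2L$, with form $x^2/2$, see \cite{All}, Section 1.
In particular, each anisotropic vector in $L/2L$ is the class of a \emph{root},
that is, of a vector with square $-2$.

Restriction to $C$ defines the \emph{period map}
$$
\pi:L\lra\Pic^0(C)\simeq k,
$$
which is unique up to a factor from $k^\times$. Set $V=\pi(L)$. Let $M\subset L$ be the
pullback of $\Pic(Y)$. It is isomorphic to $E_{10}$ with the form multiplied by two.

\begin{lemma}
\label{curves}
The following holds:
\begin{enumerate}
\item
There are no curves of negative self-intersection on $X$ or $Y$.
\item
We have $\Kernel(\pi)=M$, and $M/2L$ is a maximal totally singular subspace of $L/2L$.
In particular, $V$ is a period space.
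\item
For each primitive isotropic $\delta\in L$ in the closure of the positive cone,
$\delta-C$ is the class of a smooth rational $(-1)$-curve.
\end{enumerate}
\end{lemma}

\proof
Let $Z\neq C$ be an integral curve on $S$, and $m=(Z\cdot C)$. The projection of $Z$ to $L$ is
$Z+mC$, and the Adjunction Formula gives
\begin{equation}
\label{adjunction}
(Z+mC)^2=2h^1(\O_Z)-2+m+m^2.
\end{equation}
If this is negative, then $Z$ is a projective line in the smooth locus of $X$. This is
impossible, because $\Theta_{X/k}$ is trivial. Assertion (1) follows, and all classes $Z+mC$ lie in the closure of
the positive cone.

Clearly $M\subset\Kernel(\pi)$ has index $2^5$ in $L$, and $L\subset M^\vee=\frac{1}{2}M$.
So $M/2L$ is totally singular of dimension five. If $\Kernel(\pi)$ were larger than $M$, it would
contain a root $\alpha$. Neither $\alpha$ nor $-\alpha$ is effective, by the preceding paragraph.
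Serre Duality and Riemann--Roch give $h^1(\alpha)=0$ and $h^2(\alpha-C)=0$. Now the exact sequence
$0\ra\O_S(\alpha-C)\ra\O_S(\alpha)\ra\O_C\ra 0$ contradicts $h^1(\O_C)=1$. This proves (2).

The class $\delta-C$ has Euler characteristic one, and $h^2(\delta-C)=h^0(-\delta)=0$.
So $\delta-C=\sum Z_i+jC$ with integral curves $Z_i\neq C$ and $j\geq 0$.
Projecting to $L$ gives $\delta=\sum(Z_i+m_iC)$. Since $\delta$ is isotropic and primitive,
there is only one summand $Z+mC$, and $m=j+1\geq 1$. By \eqref{adjunction} we get $m=1$ and
$h^1(\O_Z)=0$, whence (3).
\qed

\begin{proposition}
\label{isometries}
Let $X_1,X_2$ be two such coverings, and $g:L_1\ra L_2$ be an isometry respecting the positive
cones. Then $g$ comes from an isomorphism $X_1\ra X_2$ if and only if
$\pi_2\circ g=\lambda\pi_1$ for some $\lambda\in k^\times$. The isomorphism is unique.
\end{proposition}

\proof
The condition is clearly necessary. For the converse, extend $g$ by $C_1\mapsto C_2$.
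By uniqueness of the lattice $E_{10}$, there is an orthogonal basis $e_0,\ldots,e_{10}$ of
$\Pic(S_1)$ with $e_0^2=1$, $e_i^2=-1$ and $C_1=3e_0-e_1-\ldots-e_{10}$. The ten isotropic vectors
$e_i+C_1$ have pairwise intersection number one. So they are primitive, and after applying $-1$ on
$L_1$ if necessary, they lie in the closure of the positive cone. By Lemma \ref{curves}, the
$e_1,\ldots,e_{10}$ are disjoint $(-1)$-curves. Contracting them exhibits $S_1$ as the blowing-up
of $\PP^2$ in ten smooth points $p_i$ of a cuspidal cubic. Identify the smooth locus of the cubic
with $\Pic^0(C_1)$, using the flex as origin. Then $p_i=3p_i=\pi_1(3e_i-e_0)$.

The same applies to $S_2$ and the classes $g(e_i)$. All cuspidal cubics are projectively
equivalent, and each scaling of $\Pic^0$ is induced by a projective transformation.
So the two configurations are equivalent, which gives the isomorphism. An automorphism acting
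trivially on $L_1$ descends to $\PP^2$, preserves the cubic and fixes ten points on it.
Hence it is the identity.
\qed

\begin{theorem}
\label{torelli}
The assignment $X\mapsto V$ is a bijection between the isomorphism classes of normal K3-like
coverings with a non-rational singularity and the period spaces $V\subset k$ up to scaling.
\end{theorem}

\proof
Suppose $X_1,X_2$ have the same period space $V$. By Lemma \ref{curves}, each $L_i/2L_i$ is
isometric to the hyperbolic space $V\oplus V^\vee$, in such a way that $\pi_i$ becomes the first
projection. The resulting isometry $L_1/2L_1\ra L_2/2L_2$ lifts to an isometry
respecting the positive cones. So $X_1\simeq X_2$, by Proposition \ref{isometries}.

Now let $V$ be an arbitrary period space. Choose a hyperplane $U\subset V$ and some
$c\in V\smallsetminus U$. The polynomial $z\prod_{0\neq u\in U}(1+z/u)$ is additive of degree
sixteen. Hence it equals the polynomial $R(z)$ from Lemma \ref{additive polynomial}, for suitable
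$A=A_2t^2+A_3t^3$ and $G=G_1t+G_3t^3$ with $G_1\neq 0$. Consider the rational elliptic surface
$$
J:\quad y^2+s^3y=x^3+A^2x+G^2,
$$
the surface $J'$ from \eqref{flip}, and the functions $f_z=G_1z^4s^{-2}+R(z)s^{-1}$ for $z\in k$.
Outside the origin, $f_z\,ds$ is regular if $z\in U$, and has just a simple pole at infinity otherwise.

The group $E(K')$ specializes onto $U$. Indeed, for $P\in E(K')$ the only pole of $\mu(P)$ is the
origin, so $R(z(P))=0$ by the Residue Theorem. Conversely, for $u\in U$ we have $f_u=\mu(P)$
for some $P\in E(K')$, by Lemmas \ref{torsors} and \ref{local}. The coefficient of $s^{-2}$ shows $z(P)=u$.

By Proposition \ref{smooth half-fibers}, the function $f_c$ defines an Enriques surface.
Its K3-like covering $X$ agrees with $X'$ outside the origin, and over $\O'_0$ differs from $X'$ by a
translation with specialization $c$. According to \cite{Sch}, Theorem 10.1, the surface $X'$ arises
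from $J'$ by blowing up the point $z=0$ on the cuspidal fiber $C$ and contracting the strict
transform of $C$. So $X$ is normal with a non-rational singularity, and its minimal resolution $S$
is the blowing-up of $J'$ at the point $z=c$. The group $\Pic(S)$ is generated by the preimages
of the sections and the fiber, together with the exceptional curve. Thus $\pi(L)=U+\FF_2c=V$.
\qed

\medskip
So every such covering arises from the flop in \cite{Sch}, Section 13. Note that
the center $c$ of that flop has to avoid the sixteen points of $U$, for otherwise one recovers $X'$.

\section{The action on the twistor curve}
\label{Twistor}

We keep the notation from the previous section. By Proposition \ref{known}, the Enriques quotients
of $X$ are parametrized by the affine line $\PP(\lieg)^\circ$ obtained from the
\emph{twistor curve} $\PP(\lieg)$ by removing the canonical line. Isomorphisms of Enriques surfaces
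lift uniquely to the K3-like coverings. So the isomorphism classes of quotients are the orbits of
$\Aut(X)$ on $\PP(\lieg)^\circ$, and their automorphism groups are the stabilizers.

By Proposition \ref{isometries}, we may identify $\Aut(X)$ with the group of all $g\in\Orth^+(L)$ that
multiply $\pi$ by a scalar. They preserve $M=\Kernel(\pi)$. Let $\Gamma\subset\Aut(X)$ be the
subgroup fixing $\pi$. The discriminant group $M^\vee/M\simeq E_{10}/2E_{10}$ is a quadratic space,
whose bilinear form we denote by $\langle\,,\rangle$. It contains $V=L/M$ as a maximal totally
singular subspace, and $\Gamma$ is the pointwise stabilizer of $V$ in $\Orth^+(M)$.
The pointwise stabilizer of $V$ in $\Orth(M^\vee/M)$ is $\wedgeV$, where $u\wedge v$ acts by
$$
x\longmapsto x+\langle x,u\rangle v+\langle x,v\rangle u.
$$
Writing $\Gamma(2)\subset\Orth^+(M)$ for the congruence subgroup of level two, we get an exact sequence
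$$
1\lra\Gamma(2)\lra\Gamma\lra\wedgeV\lra 0.
$$

\begin{proposition}
\label{moore}
The action of $\Gamma$ on $\PP(\lieg)^\circ$ factors over $\wedgeV$. In a suitable affine
coordinate, each $\gamma\in\wedgeV$ acts as the translation by $\theta(\gamma)^4$.
\end{proposition}

\proof
On an Enriques surface without $(-2)$-curves, in any characteristic, each element of the level two
congruence subgroup is induced by an automorphism (\cite{All}, Theorem 1.1).
By Lemma \ref{curves} this applies to all Enriques quotients of $X$, so $\Gamma(2)$ acts trivially.

Fix a hyperplane $U\subset V$, and realize $S$ as a blowing-up of $J'$, as in the proof of
Theorem \ref{torelli}. Set $r=1/t$. By Propositions \ref{smooth half-fibers} and \ref{known}, the map
\eqref{projection} identifies $\lieg$ with the space $k\partial_r\oplus kr^2\partial_r$ of
vector fields with square zero. The canonical line is $k\partial_r$, since the singularity lies over
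$r=\infty$. So $\PP(\lieg)^\circ$ consists of the lines spanned by $(r^2+\sigma)\partial_r$.
An automorphism that induces $r\mapsto r+\tau$ on $B'$ acts by $\sigma\mapsto\sigma+\tau^2$.

The orthogonal complement of the zero-section and the fiber in $\Pic(J')$ pulls back to a copy of
$E_8$ inside $L$. Write $(\,,)$ for the negative of the intersection form. The roots $\alpha\in E_8$
correspond to the sections $P_\alpha\subset J'$ disjoint from $O$, and $\pi(\alpha)=z(P_\alpha)$ is a
non-zero element of $U$. Two roots with the same period differ by an element of $M$, hence are
proportional or orthogonal. Since $240=15\cdot 16$, the roots with a given period $0\neq u\in U$
form an orthogonal frame $\pm\alpha_1,\ldots,\pm\alpha_8$.

Let $\beta\in E_8$ be a root with another period $v$. After renumbering and changing signs we have
$2\beta=\alpha_1+\ldots+\alpha_4$. Consider the product of reflections
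$$
g(x)=x-\sum_{i=1}^4(x,\alpha_i)\alpha_i.
$$
For $x\in L$ we get $\pi(g(x))=\pi(x)+(x,2\beta)u=\pi(x)$, so $g\in\Gamma$. For $x\in M$, the
integers $(x,\alpha_i)$ have the same parity as $n=(x,\alpha_1)$, and
$$
\frac{x-g(x)}{2}=n\beta+\sum_{i=1}^4\frac{(x,\alpha_i)-n}{2}\,\alpha_i.
$$
This vector has period $(x,\alpha_1)v+(x,\beta)u$. In other words, $g$ maps to $u\wedge v$.

The involution $g$ fixes the classes of the fiber, the zero-section and the exceptional curve of
$S\ra J'$. So it descends to $J'$, and induces some translation $r\mapsto r+\tau$ on the base.
We have $\tau\neq 0$, because the sign involution is the only automorphism of order two of an
elliptic curve, whereas $g$ is not $-1$ on $E_8$. Now $g$ sends $P_{\alpha_1}$ and $P_\beta$ to their
negatives. Hence the translation preserves the set of points where $P_{\alpha_1}=\pm P_\beta$, that is,
where the $w$-coordinates agree. These coordinates are polynomials in $t$ of degree at most two.
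By Lemma \ref{additive polynomial}, the set is given by an equation
$$
(u^{-2}+v^{-2})\,r^2+G_1(u+v)^4\,r+\text{const}=0.
$$
So $\tau$ is the difference of the two roots, namely $\tau=G_1\cdot\theta(u\wedge v)^2$.

Finally, fix one affine coordinate on $\PP(\lieg)^\circ$. We have shown that for each hyperplane $U$
there is a scalar $\kappa_U\neq 0$ such that all $u\wedge v$ with $u,v\in U$ act as translations by
$\kappa_U\theta(u\wedge v)^4$. Any two hyperplanes share a pair of independent vectors, on which
$\theta$ does not vanish. So $\kappa_U$ is independent of $U$, and we may scale it to one.
\qed

\begin{theorem}
\label{quotients}
Let $X$ be the K3-like covering with period space $V$.
\begin{enumerate}
\item
If $V$ is not a multiple of $\FF_{32}$, the isomorphism classes of Enriques surfaces $Y$ with
K3-like covering $X$ correspond bijectively to $k/\theta(\wedgeV)$.
\item
If $V=\FF_{32}$, they correspond bijectively to the orbits of the affine group
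$\FF_{32}\rtimes\FF_{32}^\times$ on $k$.
\end{enumerate}
We have $\Aut(Y)/\Gamma(2)=\Kernel(\theta)$, except for the orbit $\FF_{32}$ in {\rm (2)}, where
$\Kernel(\theta)$ is a normal subgroup of index $31$.
\end{theorem}

\proof
By the first paragraph of the proof of Theorem \ref{torelli}, the quotient $\Aut(X)/\Gamma$ is the
group of all $\lambda\in k^\times$ with $\lambda V=V$. Together with zero, these scalars form a
field over which $V$ is a vector space. This field is $\FF_2$ or $\FF_{32}$. In case (1) we therefore have
$\Aut(X)=\Gamma$, and the assertions follow from Proposition \ref{moore} by taking fourth roots.

Suppose $V=\FF_{32}$. The image of $\theta$ is a non-zero subgroup of $\FF_{32}$ stable under
multiplication with cubes, hence equals $\FF_{32}$. Choose an automorphism that multiplies $\pi$ by a
generator $\lambda\in\FF_{32}^\times$. Conjugation with it multiplies the translations
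$\theta(\gamma)^4$ by $\lambda^{12}$. So it acts on $\PP(\lieg)^\circ$ as an affine map with linear
part $\lambda^{12}\neq 1$. Taking its fixed point as origin, we see that $\Aut(X)$ acts through
$\FF_{32}\rtimes\FF_{32}^\times$. This group acts freely outside the orbit $\FF_{32}$, where the
stabilizers have order $31$.
\qed

\medskip
Lehmer's polynomial is, modulo two, a product of two irreducible quintics. Hence the surface of
Martin, Mezzedimi and Veniani \cite{MMV} is the one given by the orbit $\FF_{32}$.

\begin{thebibliography}{99}

\bibitem{All}
D.\ Allcock:
Congruence subgroups and Enriques surface automorphism groups.
J.\ Lond.\ Math.\ Soc.\ 98 (2018), 1--11.

\bibitem{BM}
E.\ Bombieri, D.\ Mumford:
Enriques' classification of surfaces in char.\ $p$, III.
Invent.\ Math.\ 35 (1976), 197--232.

\bibitem{CS}
J.\ Conway, N.\ Sloane:
Sphere packings, lattices and groups. Third edition.
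Springer, New York, 1999.

\bibitem{CD}
F.\ Cossec, I.\ Dolgachev:
Enriques surfaces I.
Birkh\"auser, Boston, MA, 1989.

\bibitem{EHS}
T.\ Ekedahl, J.\ Hyland, N.\ Shepherd-Barron:
Moduli and periods of simply connected Enriques surfaces.
Preprint, arXiv:1210.0342.

\bibitem{Har}
B.\ Harbourne:
Blowings-up of $\PP^2$ and their blowings-down.
Duke Math.\ J.\ 52 (1985), 129--148.

\bibitem{KK}
T.\ Katsura, S.\ Kondo:
A 1-dimensional family of Enriques surfaces in characteristic 2 covered by the
supersingular K3 surface with Artin invariant 1.
Pure Appl.\ Math.\ Q.\ 11 (2015), 683--709.

\bibitem{Kon}
S.\ Kondo:
Classification of Enriques surfaces covered by the supersingular K3 surface with
Artin invariant 1 in characteristic 2.
J.\ Math.\ Soc.\ Japan 73 (2021); arXiv:1812.02020.

\bibitem{Kra}
K.\ Kramer:
Two-descent for elliptic curves in characteristic two.
Trans.\ Amer.\ Math.\ Soc.\ 232 (1977), 279--295.

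\bibitem{Lan}
W.\ Lang:
Configurations of singular fibres on rational elliptic surfaces in characteristic two.
Comm.\ Algebra 28 (2000), 5813--5836.

\bibitem{LLR}
Q.\ Liu, D.\ Lorenzini, M.\ Raynaud:
N\'eron models, Lie algebras, and reduction of curves of genus one.
Invent.\ Math.\ 157 (2004), 455--518.

\bibitem{Loo}
E.\ Looijenga:
Rational surfaces with an anti-canonical cycle.
Ann.\ of Math.\ 114 (1981), 267--322.

\bibitem{MMV}
G.\ Martin, G.\ Mezzedimi, D.\ Veniani:
The Enriques surface of minimal entropy.
Preprint, arXiv:2511.21286.

\bibitem{Mat}
Y.\ Matsumoto:
Canonical coverings of Enriques surfaces in characteristic 2.
J.\ Math.\ Soc.\ Japan 74 (2022). Numbering as in arXiv:1812.06914.

\bibitem{Sch}
S.\ Schr\"oer:
Enriques surfaces with normal K3-like coverings.
J.\ Math.\ Soc.\ Japan 73 (2021). Numbering as in arXiv:1703.03081, version of 16 May 2019.

\bibitem{Shi}
T.\ Shioda:
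On the Mordell--Weil lattices.
Comment.\ Math.\ Univ.\ St.\ Paul.\ 39 (1990), 211--240.

\bibitem{Tat}
J.\ Tate:
Algorithm for determining the type of a singular fiber in an elliptic pencil.
In: B.\ Birch, W.\ Kuyk (eds.), Modular functions of one variable IV, pp.\ 33--52.
Springer, Berlin, 1975.

\bibitem{Vol}
J.\ F.\ Voloch:
Explicit $p$-descent for elliptic curves in characteristic $p$.
Compositio Math.\ 74 (1990), 247--258.

\end{thebibliography}
\end{document}
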